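\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\newtheorem{say}[teo]{}

\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\qcd{\codeg_{\mathbb Q}}

\begin{document}

\title[Smooth lattice polytopes and Cayley towers]
{Smooth lattice polytopes with codegree above one fifth of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo and Mons\^ores classified the smooth $\Q$-normal lattice polytopes of dimension $n$ and codegree at least $\frac{n+1}{2}$. For large $n$, we remove the $\Q$-normality assumption and lower the bound to $(\frac15+\varepsilon)n$. In this range every smooth lattice polytope projects into an iterated Cayley polytope with the same codegree, taken from fifteen explicit families. The constant $\frac15$ is best possible. The corresponding statement for the $\Q$-codegree holds in every dimension, above $\frac{n+1}{5}$. For $\Q$-normal polytopes we obtain a description with no bound on the codegree.
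\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A lattice polytope is \emph{hollow} if it has no interior lattice point. The \emph{codegree} $\codeg(P)$ of an $n$-dimensional lattice polytope $P$ is the least positive integer $t$ for which $tP$ is not hollow, and its \emph{degree} is $n+1-\codeg(P)$. The \emph{$\Q$-codegree} $\qcd(P)$ is the least real $t$ for which $tP$ has a point at lattice distance at least $1$ from every facet. We say that $P$ is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis. A smooth polytope with polarized toric variety $(X,L)$ is \emph{$\Q$-normal} if $K_X+\qcd(P)L$ is nef.

Batyrev and Nill \cite{BN} asked whether a polytope whose degree is small compared with its dimension must be a Cayley polytope. Haase, Nill and Payne \cite{HNP} answered this with a quadratic bound. Hofscheier and Kurylenko \cite{HK} recently proved that $\codeg(P)\geq\frac{n+3}{2}$ suffices. For the $\Q$-codegree, Di Rocco, Haase, Nill and Paffenholz \cite{DHNP} proved that $\qcd(P)\ge\frac{n+2}{2}$ suffices.

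More is known for smooth polytopes. Let $\Delta_k$ be the unimodular $k$-simplex. Given lattice polytopes $P_0,\dots,P_k$ with a common normal fan, place them over the vertices of $s\Delta_k$. Their convex hull is the \emph{strict generalized Cayley polytope} $\Cayley^s(P_0,\dots,P_k)$. By Dickenstein, Di Rocco and Piene \cite{DDRP} and Dickenstein and Nill \cite{DN}, a smooth polytope has codegree at least $\frac{n+3}{2}$ exactly when it has this form with $s=1$ and $k>\frac n2$. Araujo and Mons\^ores treated the next case.

\begin{teo}[{\cite[Theorem 3]{AM}}]\label{thm:AM}
A smooth $\Q$-normal lattice polytope of dimension $n$ has codegree at least $\frac{n+1}{2}$ if and only if it is one of the following: $s\Delta_1$; $3\Delta_3$; $2\Delta_n$; $\Cayley^1(P_0,\dots,P_k)$ with $k\ge\frac{n-1}{2}$; or $\Cayley^2(a_0\Delta_1,\dots,a_{n-1}\Delta_1)$ with $n$ odd and all $a_i$ of the same parity.
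\end{teo}

They also gave an example showing that $\Q$-normality is needed for this list \cite[Section 3]{AM}. Our purpose is to find out how far the codegree of an arbitrary smooth polytope is accounted for by Cayley structures. For this we iterate the Cayley construction. We also allow $P$ to be smaller than its model, because truncations often preserve the codegree.

\begin{de}\label{def:tower}
Let $G=G_1\sqcup\dots\sqcup G_p$ be a finite set with all $|G_j|\ge2$. Fix integers $s_j\geq1$ and $b_{ji}\ge0$. The polytope $Q\subset\R^G_{\geq0}$ given by
\begin{equation}\label{eq:tower}
\sum_{i\in G_j}y_i\ =\ s_j+\sum_{i\in G_1\cup\dots\cup G_{j-1}}b_{ji}\,y_i\qquad(1\le j\le p)
\end{equation}
is a \emph{Cayley tower} with $p$ \emph{stages} and \emph{weight} $s_1+\dots+s_p$. A lattice polytope $P$ \emph{lies over} $Q$ if some lattice projection maps $P$ into $Q$.
\end{de}

A Cayley tower is a smooth lattice polytope, combinatorially a product of simplices. Its facets are the $\{y_i=0\}$, and each vertex misses exactly one facet from each $G_j$. With one stage it is a dilated unimodular simplex, and in general it is a strict generalized Cayley polytope of towers with one stage less. These are the polytopes of generalized Bott manifolds \cite{CMS}; the name is used in \cite{CLL}. The codegree of $Q$ is the least positive integer $t$ such that \eqref{eq:tower}, with $ts_j$ in place of $s_j$, is solvable in positive integers. The towers of weight at most $4$ form fifteen families, one for each sequence $(s_1,\dots,s_p)$.

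Our main result is the following.

\begin{teo}\label{thm:main}
For every $\varepsilon>0$ there is an $n_0$ with the following property. Let $P$ be a smooth lattice polytope of dimension $n\ge n_0$, and let $c\geq(\frac15+\varepsilon)n$. Then $\codeg(P)\ge c$ if and only if $P$ lies over a Cayley tower $Q$ of weight at most $4$ with $\codeg(Q)\geq c$. In that case $Q$ can be chosen with $\codeg(Q)=\codeg(P)$.
\end{teo}

For the $\Q$-codegree, no restriction on the dimension is needed.

\begin{teo}\label{thm:Q}
Let $P$ be a smooth $n$-dimensional lattice polytope with $\qcd(P)>\frac{n+1}{5}$. Then $P$ lies over a Cayley tower $Q$ of weight at most $4$ with $\qcd(Q)=\qcd(P)$.
\end{teo}

\begin{cor}\label{cor:eff}
A smooth $n$-dimensional lattice polytope $P$ with $\codeg(P)>\frac n5+5$ lies over a Cayley tower $Q$ of weight at most $4$ with the same $\Q$-codegree and with $0\le\codeg(P)-\codeg(Q)\le4$.
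\end{cor}

The constant $\frac15$ is optimal in all three statements, even if towers of any weight are allowed. Example~\ref{ex:sharp} gives, for infinitely many $n$, a smooth polytope with codegree $\frac{n+4}{5}$ and $\Q$-codegree $\frac{2n-1}{10}$. Both invariants are strictly smaller for every Cayley tower over which it lies.

Under the $\Q$-normality assumption of Theorem~\ref{thm:AM}, one stage is enough, whatever the codegree.

\begin{teo}\label{thm:normal}
Let $P$ be a smooth $\Q$-normal lattice polytope. Then there is a lattice projection of $P$ onto a simplex $s\Delta_k$ such that
\[
\qcd(P)=\tfrac{k+1}{s}\qquad\text{and}\qquad\codeg(P)=\left\lceil\tfrac{k+1}{s}\right\rceil .
\]
If $s$ and $k+1$ are coprime, then $P\cong\Cayley^s(P_0,\dots,P_k)$.
\end{teo}

This contains Theorem~\ref{thm:AM}; see Remark~\ref{rem:AM}.

As in \cite{DHNP}, we start from a positive relation among the facets closest to a central point of $P$, and evaluate it at a vertex. We choose the vertex that minimizes the sum of the distances to these facets. In our range this sum is at most $4$, and smoothness then forces a triangular system of relations. This proves Theorem~\ref{thm:Q}. Theorem~\ref{thm:main} also requires rounding real points to lattice points. We show that each obstruction to rounding yields a new independent relation while the sum of distances stays at most $4$, so that there are at most four obstructions.

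\begin{rem}
The proof of Theorem~\ref{thm:main} uses a compactness argument and gives no value for $n_0$. We do not know whether its conclusion holds whenever $\codeg(P)\geq\frac{n+5}{5}$, which is the most that Example~\ref{ex:sharp} allows.
\end{rem}

\medskip
\noindent{\bf Notation and conventions.}
A \emph{lattice projection} is an affine map taking one lattice onto the other. We write $P$ for a smooth lattice polytope of dimension $n\geq 1$. We place it at height $1$ in $M_\R$, where $M=\Z^{n+1}$ and $\hgt$ is the last coordinate, so that $tP$ lies at height $t$. For a facet $i$, we denote by $d_i\colon M\to\Z$ the linear form restricting on $P$ to the lattice distance from that facet. For a set $F$ of facets, $d_F=(d_i)_{i\in F}$ and $h_F=\sum_{i\in F}d_i$. We refer to \cite{Sch} for linear programming.

\section{Preliminaries}

\subsection{Facet forms, codegree and $\Q$-codegree}

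Set
\[
\Omega_t=\{x\in M_\R\mid \hgt(x)=t,\ d_i(x)\ge1\text{ for all facets }i\}.
\]
Then $\qcd(P)$ is the least $t$ with $\Omega_t\neq\varnothing$, and $\codeg(P)$ is the least $t$ with $\Omega_t\cap M\ne\varnothing$. Note that $\Omega_t+rP\subset\Omega_{t+r}$ for $r\ge0$.

For a vertex $v$, let $B(v)$ be the set of facets through $v$. For $i\in B(v)$, let $e_i$ be the primitive vector along the edge at $v$ that leaves the facet $i$. The vectors $v$ and $e_i$ form a basis of $M$, and every linear form $f$ can be written as
\begin{equation}\label{eq:expand}
f=f(v)\hgt+\sum_{i\in B(v)}f(e_i)\,d_i .
\end{equation}
If $v$ minimizes $f$ on $P$, then all $f(e_i)\geq0$.

\begin{lemma}\label{lem:mono}
If $P$ lies over $Q$, then $\codeg(P)\ge\codeg(Q)$ and $\qcd(P)\geq\qcd(Q)$.
\end{lemma}

\begin{proof}
A facet form of $Q$ pulls back to an integral form that is nonnegative and nonconstant on $P$. By \eqref{eq:expand}, it is at least $1$ on $\Omega_t$.
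\end{proof}

\subsection{Charts}

Each facet $j\notin B(v)$ gives a relation, called the \emph{row} of $j$ at $v$:
\begin{equation}\label{eq:row}
d_j+\sum_{i\in B(v)}m_{ji}\,d_i=s_j\hgt,\qquad s_j=d_j(v),\quad m_{ji}=-d_j(e_i).
\end{equation}

\begin{lemma}\label{lem:edge}
We have $m_{ji}\le\max(1,s_j-1)$. For each $i$, at most one $j$ satisfies $s_j=m_{ji}=1$. Such a $j$ exists exactly when $v+e_i$ is a vertex.
\end{lemma}

\begin{proof}
Since $v+e_i\in P$, we have $m_{ji}\le s_j$. Equality means that $v+e_i$ is the other end of the edge and that $j$ is the unique facet containing it but not $v$. Smoothness at that vertex then gives $m_{ji}=1$.
\end{proof}

\begin{de}
The \emph{level} of a set $F$ of facets is $\lev(F)=\min_P h_F$. A \emph{chart} of $F$ consists of a vertex $v$ where this minimum is attained, together with the rows of the facets in $J=F\setminus B(v)$.

A \emph{relation on $F$} is an identity $\sum_{i\in F}r_id_i=r\hgt$. We write $\rho(F)$ for the dimension of the space of such relations. We call $F$ \emph{balanced} if it has a relation with all $r_i>0$. The empty set is balanced.
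\end{de}

In a chart of a set $F$ of level $s$, we have $s=\sum_{j\in J}s_j$ and
\begin{equation}\label{eq:a}
h_F=s\hgt+\sum_{i\in B(v)}a_id_i,\qquad a_i=\mathbf 1_F(i)-\sum_{j\in J}m_{ji}\ \geq\ 0 .
\end{equation}
Thus every column of the chart has sum at most $1$, and at most $0$ if the corresponding facet is not in $F$. Every relation on $F$ is a linear combination of the rows. Hence
\begin{equation}\label{eq:rho}
|F|-n\ \le\ \rho(F)\ \le\ |J|\ \le\ \lev(F).
\end{equation}
If $F\subsetneq F'$ and $F'$ is balanced, then $\rho(F)<\rho(F')$.

\subsection{An ingredient from Mori theory}

We use the following description of extremal rays, due to Reid \cite{Reid} (see also \cite{Bat}). Let $(X,L)$ be the polarized toric manifold of $P$. Every extremal ray of $\overline{NE}(X)$ is spanned by the curve $\Gamma$ of an edge of a face $\Delta\cong\ell\Delta_k$ with the following property. If $H$ is the set of $k+1$ facets of $P$ cutting out the facets of $\Delta$, and $S$ is the set of facets containing $\Delta$, then
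\[
h_H=\ell\hgt+\sum_{i\in S}b_id_i\quad\text{with all } b_i\ge0 .
\]
Here $L\cdot\Gamma=\ell$ and $-K_X\cdot\Gamma=k+1-\sum b_i$.

\begin{lemma}\label{lem:long}
Suppose that $P$ is hollow, that all its edges have lattice length at least $t$, and that $n<2t$. Then there is a set $H$ of $k+1$ facets, $k$ of which share a vertex, such that $h_H=\ell\hgt$ and $t\le\ell\le k$.
\end{lemma}

\begin{proof}
The divisor $K_X+L$ has no sections, so it is not nef. Take an extremal ray on which it is negative. In the notation above, $t\le\ell\le k$. It remains to show that all $b_i$ vanish.

Suppose that $b_{i_0}>0$. Put $\delta_{i_0}=k+1-\ell$, and $\delta_i=1$ for the other $i\in S$. Then $\sum\delta_i=n-\ell<t$. For each vertex $w$ of $\Delta$, form the point $w+\sum_{i\in S}\delta_ie_i$, using the edge vectors at $w$. It is a convex combination of $w$ and its neighbours in which $w$ has positive coefficient. So it lies in $P$, and on no facet outside $S\cup H$. These points are the vertices of the simplex $\{\hgt=1,\ d_S=\delta,\ d_H\ge0\}$, which is $\Delta_k$ dilated by $\ell+\sum b_i\delta_i\ge k+1$. This simplex has a relative interior lattice point, and that point is interior to $P$. This is a contradiction.
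\end{proof}

\subsection{Two lemmas on integer vectors}

\begin{lemma}\label{lem:round}
Consider a system of linear equations with integer data. Suppose that all equations but one have a totally unimodular matrix. Suppose also that the remaining equation contains, with coefficient $1$, a variable $y_g$ that occurs nowhere else. Then for every real solution $\xi$ there is an integer solution $y$ with $y_g\geq\xi_g$ and $\lfloor\xi_i\rfloor\le y_i\le\lceil\xi_i\rceil$ for $i\ne g$.
\end{lemma}

\begin{proof}
By the Hoffman--Kruskal theorem \cite[Chapter 19]{Sch}, the totally unimodular equations and the stated bounds define a polytope with integral vertices. Take a vertex maximizing $y_g$, viewed as an affine function of the other variables.
\end{proof}

\begin{lemma}\label{lem:bounded}
Fix $r$, and let $Y_\nu\subset\Z^r$ be a sequence of finite sets whose entries are uniformly bounded below. Suppose that the cone generated by $Y_\nu$ is a linear subspace $W_\nu$, orthogonal to a vector with positive entries. Then the entries are uniformly bounded.
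\end{lemma}

\begin{proof}
Suppose that the largest $j$-th entry tends to infinity along a subsequence. Choose $q^\nu$ on an extreme ray of $W_\nu^\perp\cap\R^r_{\ge0}$, with $q^\nu_j>0$ and $\sum_lq^\nu_l=1$. We may assume that $q^\nu\to q$.

For $y\in Y_\nu$ we have $q^\nu\cdot y=0$. Together with the lower bound, this shows that the entries $y_l$ with $q_l>0$ are bounded, and that $q\cdot y\le o(1)$ uniformly in $y$. The numbers $q\cdot y$ range over a fixed finite set, so $q\cdot y\le0$ for large $\nu$. As $Y_\nu$ generates a subspace as a cone, $q\perp W_\nu$. The support of $q$ is contained in that of $q^\nu$, so extremality gives $q=q^\nu$. Hence $q_j>0$ and the $j$-th entries are bounded, a contradiction.
\end{proof}

\section{Cayley Towers and Facet Relations}

We now explain how relations among facets produce Cayley towers, and describe the balanced sets of level at most $4$.

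\begin{lemma}\label{lem:product}
Let $H$ be a set of $k+1$ facets with $h_H=s\hgt$, such that each vertex of $P$ misses exactly one facet in $H$. Then $d_H$ is a lattice projection of $P$ onto $s\Delta_k$. The fibers $P_0,\dots,P_k$ over the vertices are smooth and have a common normal fan, whose rays correspond to the facets outside $H$. Moreover $P\cong\Cayley^s(P_0,\dots,P_k)$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex missing $j\in H$. The forms $d_i$ with $i\in H\setminus\{j\}$ are part of a system of lattice coordinates at $v$. For such an $i$, the other end of the edge in direction $e_i$ misses $i$, so it lies on $j$. It therefore lies on the same facets outside $H$ as $v$ does. This identifies the normal cones of the faces $P_0,\dots,P_k$, which contain all the vertices of $P$.
\end{proof}

\begin{say}[Systems and merging]\label{say:merge}
A \emph{system} on a set $T$ of facets is a family of integral relations $\sum_{i\in T}m_{ji}d_i=s_j\hgt$, with $s_j\geq1$, such that $(d_T,\hgt)$ maps $M$ onto the set of all integer solutions. For instance, any set of rows at a vertex $v$ is a system, on the union of $B(v)$ and the facets of those rows.

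Following the terminology of linear programming \cite{Vei}, a system is \emph{Leontief} if each column has at most one positive entry, and that entry is $1$. A \emph{price vector} is a positive vector $q$, indexed by the rows, such that every column $m_i$ has \emph{price} $q\cdot m_i\geq0$. A \emph{transfer} is a column of price $0$ whose nonzero entries are one $1$ and one $-1$.

To \emph{merge} along a transfer is to replace the two rows involved, which have the same $q_j$, by their sum. The result is again a system, since the variable of the transfer can be solved for. Merging preserves column sums, column prices and the Leontief property.

Suppose that a system with a price vector is Leontief and has no transfers. Delete its zero columns. Every remaining column has a positive entry, because its price is nonnegative. If that entry is in row $j$ and the column has a negative entry in row $j'$, then $q_j>q_{j'}$. Order the rows by decreasing $q_j$, and let $G_j$ be the set of columns positive in row $j$. The system now has the form \eqref{eq:tower}. Also $|G_j|\geq2$, because $h_{G_j}$ does not vanish on $P$.

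We call a system of this form a \emph{tower system}. Then $P$ lies over the corresponding tower $Q$ by means of $d_G$. The set $G$ is balanced, since $Q$ is bounded.
\end{say}

\begin{prop}\label{prop:bundle}
Let $Q$ be given by a tower system with $p$ stages and $\lev(G_j)=1$ for all $j$. Let $t$ be a positive integer such that $tP$ is hollow and $m:=n-\dim Q<2t$. Then either $tQ$ is hollow, or $m\geq t$ and $P$ lies over a Cayley tower $Q'$ of weight $p+1$ with $tQ'$ hollow.
\end{prop}

\begin{proof}
All $s_j$ equal $1$. We claim that the fibers of $P$ over the vertices of $Q$ are smooth, contain all vertices of $P$, and have a common normal fan $\Sigma$ whose rays correspond to the facets outside $G$. Assume this for the tower formed by the first $j-1$ stages. The form $h_{G_j}$ is constant on each fiber, and equals $1$ on one of them. In that fiber, and hence in all of them, each vertex misses exactly one facet of $G_j$. Lemma~\ref{lem:product} gives the claim for $j$ stages.

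Suppose that $tQ$ has an interior lattice point $y$. Write $y=\sum\lambda_uu$, where $u$ runs over the vertices of $Q$, $\lambda_u\geq0$ and $\sum\lambda_u=t$. Taking the same combination of corresponding vertices of the fibers, we see that the fiber $P'$ of $tP$ over $y$ has normal fan $\Sigma$ and edges of length at least $t$. It is a lattice polytope, since $\Sigma$ is unimodular and $y$ lifts to $M$. It is hollow, and in particular $m>0$.

Lemma~\ref{lem:long}, applied to $P'$, gives a set $H$ of $k+1$ facets with $h_H=\ell$ on $P'$, where $t\le\ell\le k\le m$. Thus $h_H$ is the pullback of an integral form on $Q$. This form is positive at the vertices of $Q$ and takes the value $\ell<2t$ at $y$, so its minimum on $Q$ is $1$. By \eqref{eq:expand}, applied to $Q$, we get $h_H=\hgt+\sum_{i\in G}b_id_i$ with $b_i\geq0$.

Since $k$ of the forms in $d_H$ are part of a system of lattice coordinates on the fibers, adding this relation gives a tower system with $p+1$ stages of level $1$. Its tower $Q'$ satisfies $n-\dim Q'=m-k<t$. If $tQ'$ were not hollow, the same argument would give $n-\dim Q'\geq t$.
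\end{proof}

\begin{prop}\label{prop:structure}
Let $C$ be a nonempty balanced set of level $s\le4$, and choose a chart of $C$ with $|J|$ maximal. Then one of the following holds.
\begin{enumerate}
\item[(a)] Merging the rows of the chart gives a tower system of weight $s$, without transfers, with $C\subset G$.
\item[(b)] We have $s=4$, and $C\subset G$ for a tower system with three stages, all of level $1$.
\item[(c)] We have $s=4$, $|J|=3$ and $\rho(C)\geq2$. The nonzero columns of facets outside $C$ agree up to sign. After a unimodular change of rows, the chart satisfies the hypothesis of Lemma~\ref{lem:round} with $g\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
Write a positive relation on $C$ as a combination of the rows. The coefficients form a price vector, and a column has positive price exactly when its facet is in $C$. We use these prices throughout. If the chart is Leontief, or becomes so after a merge, then (a) holds by paragraph~\ref{say:merge}.

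Suppose that a column $i_0$ violates the Leontief condition. Its sum is at most $1$, so it has a negative entry $-\gamma$. By Lemma~\ref{lem:edge} there are two possibilities, up to order, which we label by a number $\alpha$:
\[
\begin{array}{lll}
\alpha=2:& (s_j)=(3,1),& m_{i_0}=(2,-\gamma);\\
\alpha=1:& (s_j)=(2,1,1),& m_{i_0}=(1,1,-\gamma).
\end{array}
\]
In both cases $v'=v+e_{i_0}$ is a vertex. Let $j_1$ and $j_3$ be the first and last facets of $J$, and let $j_2$ be the facet containing $v'$ but not $v$. It is the middle facet of $J$ if $\alpha=1$, and is not in $J$ if $\alpha=2$. Let $R_1,R_2,R_3$ be the rows of $j_1,j_2,j_3$ at $v$.

If $\gamma=1$, then \eqref{eq:a} gives $i_0\in C$ and $a_{i_0}=0$. Then $v'$ also minimizes $h_C$, and it misses the three facets $j_1,j_3,i_0$ of $C$. By the choice of chart, $\gamma\geq2$ when $\alpha=2$.

Put $R_1'=R_1-\alpha R_2$. The relations $R_1',R_2,R_3$ form a system with right-hand sides $\hgt$. The first two are the rows of $j_1$ and $i_0$ at $v'$, and the last two are rows at $v$. By Lemma~\ref{lem:edge}, all entries are at most $1$, and a column that is positive in $R_2$ has no other positive entry.

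From now on we write columns in this system, and let $(q_1,q_2,q_3)$ be its price vector. We have $q_2=2q_1$ if $\alpha=2$, and $q_2>q_1$ if $\alpha=1$. The column of $i_0$ is $(0,1,-\gamma)$, and its price is positive if $\gamma=1$. Hence
\[
q_2\geq\gamma q_3,\qquad q_2>\max(q_1,q_3).
\]
A column with negative middle entry must therefore equal $w=(1,-1,1)$. The column $(1,0,1)$ does not occur, as it would have sum $2$ in the chart. So $w$ is the only possible violation of the Leontief condition.

\smallskip
\emph{Case 1: $w$ does not occur.} If there is no transfer, paragraph~\ref{say:merge} gives a tower system. Each stage has level $1$, as one sees at $v$ or $v'$, so (b) holds. A transfer can only be $\pm(1,0,-1)$, and then it is also a transfer between $R_1$ and $R_3$ in the chart. Merging leaves one row if $\alpha=2$, and the two rows $R_1'+R_2+R_3$ and $R_2$ if $\alpha=1$. All entries and column sums are then at most $1$, so the result is Leontief and (a) holds.

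\smallskip
\emph{Case 2: $w$ occurs and has price $0$.} If $\alpha=2$, it is a transfer between $R_1$ and $R_3$ in the chart. If $\alpha=1$, it is a transfer between $R_2$ and $R_3$. Merging again leaves at most two rows, with entries and column sums at most $1$. So (a) holds.

\smallskip
\emph{Case 3: $w$ occurs and $q_2<q_1+q_3$.} Then $\alpha=1$, since otherwise $q_2=2q_1\geq2q_3$. Assume that $q_1\geq q_3$; the other case is the same with $R_1'$ and $R_3$ interchanged. As $2q_1>q_2>q_3$, all entries of $R_1'$ are at least $-1$. Thus $R_1'$ and $R_2$ have entries in $\{0,\pm1\}$, with at most one entry of each sign per column. They form a totally unimodular matrix, and we take $g=j_3$.

Since $0<q_2-q_1<q_3$, a nonzero column of price $0$ is either $(0,1,-q_2/q_3)$ or $\pm(1,0,-q_1/q_3)$. For the same reason, $q_1$ and $q_2$ are not both integer multiples of $q_3$, so only one of these types occurs. The columns outside $C$ thus have rank at most $1$, which gives $\rho(C)\geq2$. So (c) holds.
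\end{proof}

The next example shows that towers no longer suffice at level $5$.

\begin{example}\label{ex:sharp}
Let $m\geq1$, $n=10m+1$ and $t=2m$. Take coordinates $x\in\R^{3m+3}$, $y\in\R^{4m-1}$ and $z\in\R^{3m}$, with respective sums $X,Y,Z$. Define $P$ by
\[
x,y,z\ge0,\quad X+2Y+3Z=10,\quad Z\le2,\quad Y+2Z\le5,\quad Y+Z\le4 .
\]
The map $(Y,Z)$ sends $P$ onto the smooth pentagon with vertices $(0,0)$, $(4,0)$, $(3,1)$, $(1,2)$, $(0,2)$, on which $X\geq1$. A vertex of $P$ lies over a vertex of the pentagon and has at most one nonzero coordinate in each block. It follows that $P$ is a smooth lattice polytope of dimension $n$.

Here $\hgt=(X+2Y+3Z)/10$. The point $\mathbf 1$ with all coordinates $1$ has height $t+\frac1{10}$, and it satisfies $Z\le2t-1$, $Y+2Z\le5t-1$ and $Y+Z\le4t-1$. So $\qcd(P)=t+\frac1{10}=\frac{2n-1}{10}$.

Replace one coordinate of $\mathbf 1$ by $0$. If it is a $y$- or $z$-coordinate, also add $1$ or $2$, respectively, to $x_1$. We obtain a lattice point in the relative interior of each coordinate facet of $tP$. Adding a vertex off that facet gives an interior point, so $\codeg(P)=t+1=\frac{n+4}{5}$.

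We claim that $tQ$ is not hollow for any Cayley tower $Q$ over which $P$ lies. This implies $\qcd(Q)\le\codeg(Q)\le t$.

Suppose that $tQ$ is hollow. At each of the lattice points above, some facet form of $Q$ vanishes, and its pullback must be a multiple of the corresponding coordinate. So the projection is an isomorphism, and we may assume that $P\subset Q$ and that every coordinate defines a facet of $Q$.

The point $v_i$ with $x_i=10$ is then a vertex of $Q$. It misses the facet $x_i=0$ and all the noncoordinate facets, and no others. Hence the facets $x_i=0$ lie in one stage, which contains no noncoordinate facet. It contains no $y$- or $z$-facet either. Otherwise the edge from $v_1$ leaving that facet would end on $x_1=0$. But $x_1$ decreases along this edge in steps of $2$ or $3$, which contradicts smoothness. Therefore $X\ge1$ on $Q$.

The face of $Q$ on which only $x_1,y_1,z_1$ may be nonzero is a smooth triangle or quadrilateral. It contains the pentagon and satisfies $2Y+3Z\le9$. The only further lattice point available is $(0,3)$, so its vertices are $(0,0),(4,0),(3,1),(0,3)$. This quadrilateral is not smooth at $(0,3)$, which proves the claim.
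\end{example}

\section{Proofs of Theorems \ref{thm:Q} and \ref{thm:normal}}

In this section $\mu=\qcd(P)$.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
By linear programming duality, $\mu$ is the maximum of $\sum r_i$ over the relations $\sum r_id_i=\hgt$ with all $r_i\geq0$. Let $C$ be the support of a basic optimal solution. The forms $d_i$, $i\in C$, are linearly independent. So $C$ is balanced, $|C|\le n+1$ and $\rho(C)=1$. On $\Omega_\mu\subset\mu P$ these forms all equal $1$, whence
\[
\lev(C)\le\frac{|C|}{\mu}<5 .
\]
Case (a) or (b) of Proposition~\ref{prop:structure} holds. We obtain a tower system of weight at most $4$ with $C\subset G$. The relation $\sum r_id_i=\hgt$ holds on its tower $Q$, so $\qcd(Q)\geq\sum r_i=\mu$. Lemma~\ref{lem:mono} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
We first show that $\codeg(P)\le t+4$ for every integer $t\geq\mu$ with $5t>n$. Let $x$ be a vertex of $\Omega_t$, and let $F$ be a set of $n$ facets with $d_i(x)=1$. Then $\lev(F)\le n/t<5$. In a chart of $F$, at most four of the coordinates $d_i(x)$, $i\in B(v)$, are not integers. For each of them, add to $x$ the point $v+\theta_ie_i\in P$, where $\theta_i=\lceil d_i(x)\rceil-d_i(x)$. The result is an interior lattice point of height at most $t+4$.

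If $\mu\le\frac{n+1}{5}$, the choice $t=\lfloor\frac n5\rfloor+1$ gives $\codeg(P)\le\frac n5+5$. So Theorem~\ref{thm:Q} applies, and the choice $t=\lceil\mu\rceil\le\codeg(Q)$ finishes the proof.
\end{proof}

The next argument is a variant of Batyrev's construction of a primitive collection with sum zero \cite[Proposition 3.2]{Bat}.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
That $K_X+\mu L$ is nef means that $x_v=\mu v+\sum_{i\in B(v)}e_i$ lies in $\Omega_\mu$ for every vertex $v$. Adding $(\lceil\mu\rceil-\mu)v$ gives a lattice point, so $\codeg(P)=\lceil\mu\rceil$.

The rational polytope $\Omega_\mu$ has dimension less than $n$. Among the integral forms $f$ that are constant on $\Omega_\mu$ but not on $P$, choose one with smallest width $s=\max_Pf-\min_Pf$. Expand $f$ by \eqref{eq:expand} at a minimizing vertex $v$. Comparing any point of $\Omega_\mu$ with $x_v$, we see that each $d_i$ with $f(e_i)>0$ equals $1$ on $\Omega_\mu$. Do the same for $-f$ and add the two expansions. We get
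\[
\sum_{i\in H}r_id_i=s\hgt,
\]
where the $r_i$ are positive integers and each $d_i$, $i\in H$, equals $1$ on $\Omega_\mu$.

The width of $d_i$ is at most $s/r_i$. By minimality, $r_i=1$ and $d_i$ attains the value $s$. Put $|H|=k+1$. A vertex with $d_i=s$ lies on the other $k$ facets of $H$, so $d_H$ is a lattice projection of $P$ onto $s\Delta_k$. Evaluating on $\Omega_\mu$ gives $k+1=s\mu$.

Finally, for every vertex $v$ and every $i\in H$, the equation $d_i(x_v)=1$ gives $\mu\,d_i(v)\in\Z$. If $s$ and $k+1$ are coprime, then $d_i(v)\in\{0,s\}$, and Lemma~\ref{lem:product} applies.
\end{proof}

\begin{rem}\label{rem:AM}
The inequality $\lceil\frac{k+1}{s}\rceil\geq\frac{n+1}{2}$, with $1\le k\le n$, has the following solutions: $n=1$; $s=k=n=3$; $s=2$ and $k=n$; $s=1$ and $k\geq\frac{n-1}{2}$; and $s=2$, $k=n-1$ with $n$ odd. In the first three cases $P\cong s\Delta_n$, and in the last two $s$ and $k+1$ are coprime. These are the five families of Theorem~\ref{thm:AM}. The parity condition there expresses smoothness \cite[Section 3]{AM}.
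\end{rem}

\section{Proof of Theorem \ref{thm:main}}

By Lemma~\ref{lem:mono}, it is enough to show that $P$ lies over a tower $Q$ of weight at most $4$ with $tQ$ hollow, where $t=\codeg(P)-1$. Suppose that this fails for a sequence of polytopes $P$ with $n\to\infty$ and $\codeg(P)\geq(\frac15+\varepsilon)n$.

All objects below depend on the member of the sequence. The symbols $O(\cdot)$ and $o(\cdot)$ and the word ``bounded'' refer to this sequence, and we pass to subsequences freely. Any quantity that is at most $n+o(n)$ is eventually less than $5t$.

The polytope $\Omega=\Omega_t$ contains no lattice point. It is not empty. Otherwise $\qcd(P)>t>\frac{n+1}{5}$, and Theorem~\ref{thm:Q} would provide the required tower.

\subsection{Discounts}

Rounding a coordinate may increase $h_F$ by a large amount, because the coefficients $a_i$ in \eqref{eq:a} are unbounded. We only need to know whether a level is less than $5$, so we may truncate these coefficients.

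A \emph{discount} for $F$ is a form $D=\sum c_id_i$, with all $c_i\ge0$, such that $h_F-D\geq5$ at every lattice point of $P$ where $D>0$. It is also a discount for every set containing $F$. Since $h_F-D\geq\min(\lev(F),5)$ on $P$, we have
\begin{equation}\label{eq:test}
(h_F-D)(x)<5t\ \text{ for some }x\in tP\quad\Longrightarrow\quad\lev(F)\le4 .
\end{equation}
If $\lev(F)=s\le4$, then in any chart the discounts for $F$ are exactly the forms
\begin{equation}\label{eq:discount}
\sum_{i\in B(v)}c_id_i\qquad\text{with}\qquad0\le c_i\le\max(0,\,a_i-5+s).
\end{equation}
Necessity follows by evaluating at $v$ and at the points $v+e_i$, and sufficiency follows from \eqref{eq:a}. When $c_i$ is as large as possible, the coefficient of $d_i$ in $h_F-D$ is $\min(a_i,5-s)$.

\subsection{Enlarging a balanced set}

\begin{lemma}\label{lem:enlarge}
Let $C$ be balanced of level at most $4$. Let $D=\sum_{i\in C}c_id_i$ be a discount for $C$, and put $\varphi=h_C-D$. Let $x\in\Omega$, and let $y\in M$ have height $t$ and satisfy $d_i(y)\geq1$ for $i\in C$. Suppose that $\varphi(x)$ and $\varphi(y)$ are at most $|C|+o(n)$.

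Then, along a subsequence, there are a balanced set $C'\supsetneq C$ of level at most $4$ and a point $x'\in\Omega$ such that $d_C(x')$ lies on the segment from $d_C(x)$ to $d_C(y)$. If $h_C(y)=O(n)$, they can be chosen with
\[
\sum_{i\in C'\setminus C}(d_i(x')-1)=o(n).
\]
\end{lemma}

\begin{proof}
Let $V=\{u\in M_\R\mid\hgt(u)=0,\ d_C(u)=0\}$. Call a set $I$ of facets outside $C$ \emph{blocking} if a nontrivial nonnegative combination of the $d_i$, $i\in I$, vanishes on $V$. By Gordan's theorem, if $I$ is not blocking then some $u\in V$ has $d_i(u)>0$ for all $i\in I$. If $I$ is a minimal blocking set, then $\rho(C\cup I)=\rho(C)+1$. Moreover $C\cup I$ is balanced, as one sees by adding a large multiple of a positive relation on $C$.

\smallskip
\emph{Step 1: moving towards $y$.}
Let $\theta\in[0,1]$ be maximal such that $d_C(x')=(1-\theta)d_C(x)+\theta d_C(y)$ for some $x'\in\Omega$. Suppose that $\theta<1$. Then the facets $i\notin C$ with $d_i(x')=1$ form a blocking set. Otherwise we could increase $\theta$ by moving $x'$ in the direction $y-x+Ku$, with $u$ as above and $K$ large. Let $I$ be a minimal blocking subset, and put $C'=C\cup I$. By \eqref{eq:rho},
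\[
(h_{C'}-D)(x')\le|C'|+o(n)\le n+o(n).
\]
So $\lev(C')\le4$ by \eqref{eq:test}, and we are done. We may thus assume that the polytope $S=\{z\in\Omega\mid d_C(z)=d_C(y)\}$ is nonempty.

\smallskip
\emph{Step 2: choice of a chart.}
Consider pairs $(F,z)$, with $F\supset C$ and $z\in S$, such that:
\begin{itemize}
\item $|F|\geq n$, and $d_i(z)=1$ for all but $O(1)$ facets $i\in F\setminus C$;
\item $(h_F-D')(z)\le n+o(n)$ for some discount $D'$ for $F$;
\item if $h_C(y)=O(n)$, then $h_F(z)=O(n)$.
\end{itemize}
Such pairs exist. Take a vertex $z$ of $S$, and add to $C$ a set of facets with $d_i(z)=1$ whose forms restrict to a basis of $V^*$. Then $|F|=n+\rho(C)$, and we can use $D'=D$.

For any such pair, $\lev(F)\le4$ and $|F|\le n+4$. Choose, over all subsequences, a pair for which $|F|-n$ is constant and maximal, and fix a chart of $F$. At most four facets of $B(v)$ lie outside $F$, so the set
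\[
U=\{i\in B(v)\setminus C\mid d_i(z)>1\}
\]
has bounded size. We may assume that each number $d_i(z)$ with $i\in U\cup J$, and each $|m_{ji}|$ with $i\in U$ and $j\in J$, either is bounded or tends to infinity.

Call $i\in U$ \emph{free} if $d_i(z)\to\infty$ and its column is bounded. Call $j\in J\setminus C$ \emph{free} if $d_j(z)\to\infty$. Let $N$ be the set of all other facets in $(B(v)\cup J)\setminus C$.

All $m_{ji}$ are at most $3$, so an unbounded column $i\in U$ has $a_i\to\infty$. If $h_F(z)=O(n)$, then \eqref{eq:a} gives $d_i(z)=o(n)$ for such $i$, and hence $\sum_{i\in N}(d_i(z)-1)=o(n)$. Therefore, if $N$ is blocking, a minimal blocking subset $I\subset N$ gives the lemma with $C'=C\cup I$ and $x'=z$. Indeed, $h_{C'}(v)\le4$.

We assume that $N$ is not blocking and derive a contradiction.

\smallskip
\emph{Step 3: rounding.}
Put
\[
E=\{e_i\mid i\in B(v)\setminus C\}\cup\{-e_i\mid i\in U\text{ free}\},\qquad\lambda=d_{J\cap C}.
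\]
The values of the $d_j$, $j\in J$, on $E$ are bounded below. Take $u\in V$ with $d_i(u)>0$ for all $i\in N$. Then $u$ is a combination of all the elements of $E$ with positive coefficients, and $\lambda(u)=0$. So the cone generated by $\lambda(E)$ is a subspace. A positive relation on $C$ shows that this subspace is orthogonal to a positive vector. By Lemma~\ref{lem:bounded}, we may assume that the set $\lambda(E)$ is constant along the sequence. The semigroup it generates is a group.

Let $z^+\in M$ be obtained from $z$ by rounding up the coordinates $d_i$, $i\in U$. The vector $y-z^+$ is an integer combination of $E$, and $\lambda(y-z^+)=\lambda(z-z^+)$ is bounded. So there is a sum $u'$ of $O(1)$ elements of $E$ with $\lambda(u')=\lambda(y-z^+)$.

There is also a sum $u''$ of $O(1)$ elements of $E$ such that
\[
\lambda(u'')=0\qquad\text{and}\qquad d_j(u'')\geq1\ \text{ for }j\in J\cap N .
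\]
To see this, use Carath\'eodory's theorem to write $d_J(u)$ as a nonnegative combination of the images of at most four elements of $E$. Along a subsequence, the values of each $d_j$ on these elements are nondecreasing, and they are constant for $j\in C$. Nonnegative integer coefficients that work for the first member of this subsequence then work for all members.

Set $y'=z^++u'+Ku''$ for a large fixed integer $K$. Then $d_C(y')=d_C(y)$, and $y'-z$ is a nonnegative combination of $O(1)$ elements of $E$ with bounded coefficients. From $z$ to $y'$, the forms of free facets decrease by at most $O(1)$. Those of facets in $N$ do not decrease, by the choice of $K$. Hence $d_i(y')\geq1$ for all $i\in F$.

As $y'$ is a lattice point, it is not in $\Omega$. The segment from $z$ to $y'$ therefore leaves $S$ at a point $z'$ with $d_k(z')=1$ for some $k\notin F$. Take $D'$ maximal in \eqref{eq:discount}. From $z$ to $z'$, only $O(1)$ of the forms $d_i$, $i\in F$, change. The form $h_F-D'$ increases by $O(1)$, and $h_F$ increases by $O(\max a_i)$, where $\max a_i\le h_F(z)$. So $(F\cup\{k\},z')$ is again a pair as in Step 2. This contradicts maximality.
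\end{proof}

\subsection{End of the proof}

Call a balanced set $C$ of level at most $4$ \emph{heavy} if there are $x\in\Omega$ and a discount $D=\sum_{i\in C}c_id_i$ for $C$ such that
\begin{equation}\label{eq:heavy}
h_C(x)=O(n)\qquad\text{and}\qquad h_C(x)-\sum_{i\in C}c_i\big(d_i(x)-1\big)\le|C|+o(n).
\end{equation}
The empty set is heavy. Choose, over all subsequences, a heavy set $C$ with $\rho(C)$ constant and maximal. Let $s$ be its level, and fix a chart with $|J|$ maximal. Increasing the $c_i$ preserves \eqref{eq:heavy}, so we take them maximal in \eqref{eq:discount} for $i\in C\cap B(v)$. With $\varphi=h_C-D$ and $\sigma=\sum c_i$, we have
\begin{equation}\label{eq:reserve}
st\ \le\ \varphi(x)\ \le\ |C|-\sigma+o(n).
\end{equation}
The maximality of $\rho(C)$ has two consequences, valid along every subsequence.
\begin{enumerate}
\item[(M1)] There is no $y\in M$ of height $t$ with $d_C(y)\geq1$, $h_C(y)=O(n)$ and $\varphi(y)\le\varphi(x)+O(1)$.
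\item[(M2)] There is no nonempty $Z\subset B(v)\setminus C$ such that $C\cup Z$ is balanced and $a_i\geq5-s$ for all $i\in Z$.
\end{enumerate}
If (M1) failed, the set $C'$ of Lemma~\ref{lem:enlarge} would be heavy, with the point $x'$ and the same discount. If (M2) failed, $C\cup Z$ would be heavy, with the point $x$ and the discount $D+h_Z$.

By (M1), $C\ne\varnothing$. We may assume that the same case of Proposition~\ref{prop:structure} holds along the sequence. In case (a), let $Q$ be the tower, and assume that $s$ and the number $p$ of stages are constant.

\smallskip
\emph{Case 1: (b) holds, or (a) holds with $p=s\geq3$.}
All stages have level $1$. By \eqref{eq:reserve}, the tower has dimension at least $st-o(n)$. So the number $m$ of Proposition~\ref{prop:bundle} is less than $2t$ if $s=3$, and less than $t$ if $s=4$. That proposition gives a tower of weight at most $4$, with $P$ lying over it, whose $t$-th dilate is hollow. This is contrary to our assumption.

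\smallskip
In the remaining cases we use the tower system in case (a), and the rows of the chart in case (c). This system has at most three rows. The forms $\varphi$ and $h_C$ are expressed by \eqref{eq:a} in terms of $\hgt$ and the variables of the system outside $J$, since deleted columns have $a_i=0$. Consider the real solutions of height $t$ with all coordinates at least $1$, $\varphi\le\varphi(x)$ and $h_C\le h_C(x)$. They form a nonempty polyhedron containing no line. Let $\xi$ be a vertex of it. At most five coordinates of $\xi$ differ from $1$.

In case (a), each $G_j$ contains a facet $g_j\in J$, whose column is a unit vector. For $i\in G\setminus J$ we put $b_i=\sum_jb_{ji}$, so that $a_i=\mathbf 1_C(i)-1+b_i$.

\smallskip
\emph{Case 2: (c) holds, or (a) holds with $p\le2$.}
We first check that $a_i<5-s$ for all $i\in B(v)\setminus C$. In case (a), the facets of $G\setminus C$ have price $0$. So they lie in $G_1$ and have the same $b_i$, hence the same $a_i$. Since $G$ is balanced, (M2) applies. In case (c), suppose that $a_i\geq1$ for some $i\notin C$. The opposite column cannot occur, by \eqref{eq:a}, so all nonzero columns outside $C$ are equal. A small change of the price vector makes their price positive, which contradicts (M2).

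Thus all coefficients of $\varphi$ in the chart lie between $0$ and $5$. Apply Lemma~\ref{lem:round} to $\xi$, with $g=g_p$ in case (a), and lift the result to $y\in M$. Outside $J$, at most five coordinates change, each by less than $1$. So $\varphi$ increases by $O(1)$, and $h_C$ increases by at most $5\max a_i\le5h_C(x)$. This contradicts (M1).

\smallskip
\emph{Case 3: (a) holds with $p=3$ and $s=4$.}
A facet of $G\setminus C$ has price $0$ and is not a transfer, so it has $b_i\geq2$ and $a_i\geq1$. By (M2), $C=G$. Call $i$ a \emph{supplier} if $b_i>0$. Then
\[
\varphi=4\hgt+\sum_{i\text{ supplier}}d_i,\qquad\sigma=\sum_{i\text{ supplier}}(b_i-1).
\]
By assumption, $tQ$ is not hollow. We claim that it has an interior lattice point $y$ with
\begin{equation}\label{eq:far}
\varphi(y)\le\varphi(x)+\sigma+O(1).
\end{equation}

We may assume that $\xi_i=1$ for every nonsupplier other than $g_1,g_2,g_3$, by moving the excess to the $g_j$ of the same stage. If all $b_{2i}$ vanish, then the first two rows are totally unimodular, and Lemma~\ref{lem:round} gives \eqref{eq:far}. So suppose that $b_{2i_1}>0$ for some $i_1\in G_1$. If $\xi_{g_1}\geq11$, round up all suppliers, add $5$ to the coordinate $i_1$, and solve for the coordinates $g_1,g_2,g_3$. The first of these drops by at most $10$ and the other two do not drop, so \eqref{eq:far} holds again.

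Now let $\xi_{g_1}<11$. At any interior lattice point of $tQ$, the suppliers in $G_1$ then contribute at most $10$ more to $\varphi$ than they do at $\xi$. It remains to control the suppliers in $G_2$. If there are none, we are done. Otherwise choose $i_2\in G_2$ with $\beta=b_{3i_2}$ maximal. For $z\in\R^{G_1}$ with $z\geq1$ and $\sum z_i=s_1t$, put
\begin{align*}
f_2(z)&=s_2t+\sum_{i\in G_1}b_{2i}z_i-|G_2|,\\
f_3(z)&=s_3t+\sum_{i\in G_1}b_{3i}z_i+\sum_{i\in G_2}b_{3i}-|G_3|,\qquad\Lambda=f_3+\beta f_2 .
\end{align*}
Take a point of $tQ$ with all coordinates at least $1$ and with $G_1$-part $z$. If its suppliers in $G_2$ exceed $1$ by a total of $r$, then
\begin{equation}\label{eq:r}
0\le r\le f_2(z)\qquad\text{and}\qquad f_3(z)+\beta r\geq0 .
\end{equation}
In particular $f_2(z)\ge0$ and $\Lambda(z)\geq0$. Conversely, an integral pair $(z,r)$ satisfying \eqref{eq:r} comes from an interior lattice point: give $i_2$ the value $1+r$ and put the remaining excess on $g_2$ and $g_3$. Let $(\zeta,r_0)$ be the pair coming from $\xi$. We need an integral pair with $r\le r_0+\sigma+O(1)$.

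Round each coordinate of $\zeta$ up or down, keeping the sum fixed and not decreasing $\Lambda$. This is possible because $\zeta$ is a convex combination of such roundings. The result $z^*$ satisfies $\Lambda(z^*)\geq0$ and $f_3(z^*)\geq f_3(\zeta)-\sigma-5$. If $f_2(z^*)\geq0$, we can take $z=z^*$ and
\[
r=\min\big(f_2(z^*),\lceil r_0\rceil+\sigma+5\big).
\]
Otherwise, start from the $G_1$-part of any interior lattice point of $tQ$. Pass from it to $z^*$ by moving one unit at a time from a coordinate that is too large to one that is too small. If the moves that increase $\Lambda$ are made first, then $\Lambda\geq0$ throughout. Let $z$ be the last point before $f_2$ first becomes negative. Then $0\le f_2(z)<\max_ib_{2i}\le\sigma+1$, and we take $r=f_2(z)$. This proves \eqref{eq:far}.

Lift $y$ to $M$. By \eqref{eq:reserve} and \eqref{eq:far}, $\varphi(y)\le|C|+o(n)$. Lemma~\ref{lem:enlarge} gives a balanced set $C'\supsetneq G$ of level at most $4$. Since $\rho(G)=3$, we have $\rho(C')=4$. By \eqref{eq:rho}, a chart of $C'$ has four rows, all with $s_j=1$, and each of them is a relation on $C'$. This chart is Leontief by Lemma~\ref{lem:edge}. Its nonzero columns belong to $C'$ and so have positive price, and hence it has no transfers.

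It is therefore a tower system with four stages of level $1$. Its tower has dimension $|C'|-4\geq4t-o(n)$, so $m<t$ in Proposition~\ref{prop:bundle}. Hence its $t$-th dilate is hollow, contrary to our assumption.

All cases lead to a contradiction, and Theorem~\ref{thm:main} is proved. \hfill$\square$

\end{document}
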